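\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}

\def\EE{\mathbb{E}}
\def\CC{\mathbb{C}}
\def\tr{{\rm tr}\,}
\def\id{{\rm id}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\Slo{\underline{S}}
\def\Sup{\overline{S}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{The classical capacity of quantum channels with memory\\
and non-depolarizing branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study quantum channels that switch between finitely many branches
according to a stationary process which has zero entropy rate or is
revealed to the receiver. Periodic channels and convex combinations of
memoryless channels are special cases. Their classical capacity was
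known to equal the product-state capacity when every branch is
depolarizing. We prove that the equality survives when two branches
are replaced by entanglement-breaking, Hadamard, unital qubit or
amplitude-damping channels, which need not share a maximizing ensemble.
For general switching we prove it when one of the two is
entanglement-breaking or Hadamard. On a qubit, one branch may be
arbitrary if the other is dephasing. The number two is optimal: with
$M$ branches from these classes, entangled inputs multiply the capacity
of a convex combination by at most $M/2$, and this factor is attained.
We also give two additive channels whose convex combination is not
additive, and a Markov chain of two depolarizing channels for which
entangled inputs increase the capacity.
\end{abstract}

\maketitle

\section{Introduction}

It is not known in general when entangled codewords increase the rate
at which a quantum channel carries classical information. For a
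memoryless channel, product codewords achieve the Holevo capacity
\cite{Hol98,SW97}, and entangled codewords sometimes do better
\cite{Hastings}. They give no advantage for entanglement-breaking
\cite{Shor02}, unital qubit \cite{KingUnital}, depolarizing
\cite{King03} or Hadamard channels \cite{KMNR}. This list has recently
grown to include the amplitude-damping channel \cite{Tang}, all
channels with a qubit output \cite{AF} and all channels with a qubit
input \cite{ZW}.

Much less is known when the noise has memory. Datta and Dorlas obtained
the product-state capacity of a convex combination of memoryless
channels \cite{DD07CC} (see also \cite{BB}), and a regularized capacity
formula for Markovian noise \cite{DD07Per}. Dorlas and Morgan \cite{DM}
proved that entangled inputs do not help for a periodic channel, or for
a convex combination, whose branches are depolarizing. They also
remarked that their result on convex combinations extends to other
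branches with additive Holevo capacity.

The difficulty with other branches is that one code has to serve all of
them. Depolarizing channels have a common maximizing ensemble, so they
can be treated one at a time. Without such an ensemble, a memoryless
additivity theorem bounds each branch separately, and the resulting
bound need not be achievable. What is needed is the additivity of a
weighted sum of output entropies.

In this article we prove such an additivity statement for two
non-depolarizing branches together with any number of depolarizing
ones. It gives a single-letter capacity formula for a large family of
stationary switching processes (Theorem~\ref{thm:main}), which contains
both theorems of \cite{DM} (Corollary~\ref{cor:main}). We then show
that additivity can fail if there is a third branch
(Theorem~\ref{thm:ratio}), if the two branches are only assumed to be
additive (Theorem~\ref{thm:two}), or if the switching is hidden and has
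positive entropy rate (Theorem~\ref{thm:markov}). In particular, the
extension suggested in \cite{DM} does not hold in general.

The closest earlier result on weighted sums that we know is due to
Schwonnek \cite{Schwonnek}. He proved that entropic uncertainty
relations for two projective measurements are additive, and reported an
example of G\"uhne showing that this fails for three. Our
Lemma~\ref{lem:sum} extends his theorem to general measurements, to
channels with quantum outputs and to arbitrarily correlated choices of
measurement. Its proof conditions one branch on the past and the other
on the future, a device familiar from converses for classical broadcast
channels \cite{NEG}. For unital qubit, amplitude-damping and arbitrary
qubit branches we use an inequality from the recent preprint of Zhen
and Wang \cite{ZW}. Our other results do not depend on it.

Section~\ref{sec:prelim} fixes notation and states the results we
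quote. Section~\ref{sec:switched} introduces the switched channel,
determines its product-state capacity and proves the additivity
theorem. Section~\ref{sec:convex} treats convex combinations outside
the scope of that theorem, and Section~\ref{sec:markov} treats hidden
Markovian switching.

\subsection{Preliminaries}\label{sec:prelim}

Hilbert spaces are finite-dimensional, entropies are in bits, and we
identify a unit vector with its projector. The Holevo quantity of a
finite ensemble $\cE=\{p_x,\rho_x\}$ and a channel $\Phi$ is
\be
\chi(\cE,\Phi)=S\Big(\sum_x p_x\Phi(\rho_x)\Big)
-\sum_x p_x S(\Phi(\rho_x)).
\ee
It is concave under mixing of ensembles. Its supremum over $\cE$ is the
Holevo capacity $\chi^*(\Phi)$, and
$S_{min}(\Phi)=\min_\rho S(\Phi(\rho))$.

A channel with memory is a sequence of channels $\Omega^{(n)}$ acting
on $\cH^{\otimes n}$. A rate $R$ is achievable if there are codes with
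$\lceil 2^{nR}\rceil$ codewords, decoded by joint measurements, whose
average error $\epsilon_n$ tends to zero. The supremum of achievable
rates is the classical capacity $C$. If the codewords must be product
states, it is the product-state capacity $C_p$. By Fano's inequality
and the Holevo bound, the uniform ensemble $\cE^{(n)}$ of codewords
satisfies
\be\label{fano}
(1-\epsilon_n)\,nR-1\le\chi(\cE^{(n)},\Omega^{(n)}).
\ee

For decompositions $\rho=\sum_l t_l z_l$ into pure states, put
\begin{align}
\Slo_\Phi(\rho)&=\min\sum_l t_l S(\Phi(z_l)),\\
\Sup_\Phi(\rho)&=\max\sum_l t_l S(\Phi(z_l)).
\end{align}
Both extrema are attained. The first function is convex, the second is
concave, and $\Sup_\Phi(\rho)\le S(\Phi(\rho))$.

Given a pure bipartite state, every pure-state decomposition of one
marginal is produced by a rank-one POVM on the other system \cite{HJW}.
If the marginal has rank two and the decomposition has two members, the
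POVM can be taken to be an orthonormal basis of the support of the
other marginal.

The depolarizing channel in dimension $d$ is
\be
\Delta_\lambda(\rho)=\lambda\rho+\frac{1-\lambda}{d}I,
\qquad -\frac1{d^2-1}\le\lambda\le1 .
\ee
Its output entropy is the same for all pure inputs. We call a channel
\emph{admissible} if it is of one of the following kinds.
\begin{itemize}
\item \emph{Entanglement-breaking:}
$\Phi(\rho)=\sum_x\langle m_x|\rho|m_x\rangle\sigma_x$ for a rank-one
POVM $\{|m_x\rangle\langle m_x|\}$ and states $\sigma_x$.
\item \emph{Hadamard:} a complementary channel $\Phi^c$ is
entanglement-breaking. An example is qubit dephasing,
$\rho\mapsto(1-q)\rho+qZ\rho Z$, for which $\Phi^c$ measures the
eigenbasis of $Z$. Any basis is allowed.
\item \emph{Unital qubit.}
\item \emph{Amplitude damping:} the Kraus operators are
$|0\rangle\langle0|+\sqrt{1-\gamma}\,|1\rangle\langle1|$ and
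$\sqrt\gamma\,|0\rangle\langle1|$, up to arbitrary unitaries on the
input and output.
\end{itemize}

A qubit state with Bloch vector $r$ has entropy $h(|r|^2)$, where
\be\label{hseries}
h(y)=1-\frac1{\ln2}\sum_{m\ge1}\frac{y^m}{2m(2m-1)} .
\ee
Thus $h$ is concave and decreasing on $[0,1]$, and $1-h(y)\le y$.

We quote two entropy inequalities. King \cite{King03} proved that, for
every channel $\Theta$,
\be\label{king}
S_{min}(\Delta_\lambda\otimes\Theta)
=S_{min}(\Delta_\lambda)+S_{min}(\Theta).
\ee
Zhen and Wang \cite[Eq.~(16) and its channel form in Sec.~5]{ZW} proved
the following. Let $\Theta$ be any channel with input $\CC^2$, and let
$\tau$ be a state on $\CC^2\otimes\mathcal R$ with first marginal
$\rho$. For any orthonormal basis $\{|0\rangle,|1\rangle\}$ of $\CC^2$,
write $\langle i|\tau|i\rangle=p_i\tau_i$ with $\tau_i$ normalized.
Then
\be\label{zw}
S\big((\Theta\otimes\id)(\tau)\big)\ge
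\Slo_\Theta(\rho)+\sum_{i=0,1}p_iS(\tau_i).
\ee

\section{The switched channel}\label{sec:switched}

Let $\Phi_a$, $a\in\cA$, be finitely many channels, called branches,
with input space $\cH$ and outputs embedded in a common space $\cK$.
For a word $s\in\cA^n$ write
$\Phi_s=\Phi_{s_1}\otimes\cdots\otimes\Phi_{s_n}$. Let $\mu$ be a
stationary probability measure on $\cA^{\mathbb N}$, and let $\mu(s)$
be the probability that the first $n$ letters form $s$. The
\emph{switched channel} is
\be\label{hidden}
\Omega^{(n)}(\rho)=\sum_{s\in\cA^n}\mu(s)\,\Phi_s(\rho),
\ee
or, if the word is revealed to the receiver,
\be\label{revealed}
\Omega^{(n)}(\rho)=\sum_{s\in\cA^n}\mu(s)\,
|s\rangle\langle s|\otimes\Phi_s(\rho).
\ee
The sender never knows $s$. We call the switching \emph{transparent} if
the word is revealed or if $\mu$ has zero entropy rate.

A periodic channel of period $L$ has the form (\ref{hidden}), with
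$\mu$ uniform on the $L$ shifts of a periodic sequence. A convex
combination of memoryless channels has $\mu$ supported on constant
sequences. Both have zero entropy rate.

\subsection{The product-state capacity of a switched channel}

By the ergodic theorem, the vector $f$ of limiting letter frequencies
exists almost surely. Let $\Pi$ be the support of its distribution. For
a probability vector $\pi$ on $\cA$ define
\be
g(\pi)=\sup_{\cE}\sum_a\pi_a\,\chi(\cE,\Phi_a),
\ee
which is Lipschitz in $\pi$, and put
\be\label{C0}
C_0=\sup_{\cE}\ \min_{\pi\in\Pi}\ \sum_a\pi_a\,\chi(\cE,\Phi_a).
\ee
We write $\nu_j$ for the distribution of the $j$-th letter under a
measure $\nu$.

\begin{proposition}\label{prop:product}
For transparent switching and arbitrary branches, $C_p=C_0$. Moreover,
$C=C_0$ if
\be\label{criterion}
\sum_{s\in\cA^n}\nu(s)\,\chi(\cE^{(n)},\Phi_s)\le n\,g(\nu_1)
\ee
for every $n$, every ensemble $\cE^{(n)}$ on $\cH^{\otimes n}$ and
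every stationary probability measure $\nu$ bounded by a multiple of
$\mu$.
\end{proposition}

The proof is a routine extension of the coding theorems in
\cite{DD07CC,BB}.

\begin{proof}
\emph{Converse.} Consider codes of rate $R$ with $\epsilon_n\to0$ whose
codewords satisfy (\ref{criterion}). We may assume that the word is
revealed. Let $\pi=\sum_l\theta_l\pi^l$ be a convex combination of
points of $\Pi$, and let $\delta>0$. The events
$F_l=\{\|f-\pi^l\|<\delta\}$ are shift-invariant and have positive
probability. Hence $\nu=\sum_l\theta_l\,\mu(\,\cdot\,|F_l)$ is
stationary, $\nu\le K\mu$ for some constant $K$, and $\nu_1=\EE_\nu f$
is within $\delta$ of $\pi$.

If $\mu$ is replaced by $\nu$, the error is at most $K\epsilon_n$, and
the Holevo quantity of (\ref{revealed}) is the left-hand side of
(\ref{criterion}). So (\ref{fano}) gives $R\le g(\nu_1)$. Letting
$\delta\to0$, we obtain $R\le g(\pi)$ on the convex hull of $\Pi$.

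Consider the vectors $v$ such that $0\le v_a\le\chi(\cE,\Phi_a)$ for
all $a$ and some $\cE$. They form a bounded convex set, because $\chi$
is concave under mixing. The minimax theorem, applied to its closure,
shows that the minimum of $g$ on the convex hull of $\Pi$ is $C_0$.
Thus $R\le C_0$. Product codewords always satisfy (\ref{criterion}), by
subadditivity of the entropy, so $C_p\le C_0$.

\emph{Achievability.} Fix $\cE=\{p_x,\rho_x\}$. Let $R_0$ be the
minimum in (\ref{C0}) for this ensemble, and let $R+4\delta<R_0$ with
$\delta>0$. Let $G_n$ be the set of words with
$\sum_j\chi(\cE,\Phi_{s_j})\ge n(R_0-\delta)$. Then $\mu(G_n)\to1$. If
the entropy rate is zero, we also remove the words with
$\mu(s)<2^{-n\delta/2}$. By Markov's inequality $\mu(G_n)\to1$ still
holds, and now $|G_n|\le2^{n\delta/2}$.

Let $x=(x_1,\dots,x_n)$ have independent entries with distribution $p$.
Put $W^s_x=\bigotimes_j\Phi_{s_j}(\rho_{x_j})$ and
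$\sigma^s=\EE W^s_x$. Let $P^s_x$ project onto the eigenvalues of
$W^s_x$ that are at least $2^{-\EE S(W^s_x)-n\delta}$. Let $Q^s$
project onto the eigenvalues of $\sigma^s$ that are at most
$2^{-S(\sigma^s)+n\delta}$. By Chebyshev's inequality,
$\EE\,\tr W^s_x(I-P^s_x)$ and $\tr\sigma^s(I-Q^s)$ are $O(1/n)$,
uniformly in $s$. The test $T^s_x=Q^sP^s_xQ^s$ obeys
$I-T^s_x\le3(I-Q^s)+2(I-P^s_x)$. Therefore, for $s\in G_n$,
\begin{align}
\EE\,\tr W^s_x(I-T^s_x)&=O(1/n),\label{test1}\\
\EE\,T^s_x&\le2^{-n(R_0-3\delta)}I.\label{test2}
\end{align}

If the word is revealed, put
$T_x=\sum_{s\in G_n}|s\rangle\langle s|\otimes T^s_x$. Otherwise we
combine the tests as in \cite{HLM}, and let $T_x$ project onto the
eigenvalues of $\sum_{s\in G_n}T^s_x$ that are at least $1/n$. Then
$T_x\le n\sum_{s\in G_n}T^s_x$. The projector $N=I-T_x$ satisfies
$\|NT^s_x\|^2\le\|NT^s_xN\|\le1/n$. Writing $N=NT^s_x+N(I-T^s_x)$, we
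get
\be
I-T_x\le\tfrac2nI+2(I-T^s_x)\qquad(s\in G_n).
\ee

In both cases, by (\ref{test1}) and (\ref{test2}), $T_x$ accepts the
output of the codeword $\bigotimes_j\rho_{x_j}$ with mean probability
tending to one, and $\|\EE T_x\|\le n\,2^{-n(R_0-7\delta/2)}$. Choose
the codewords independently and decode with the square-root measurement
of their tests. By the Hayashi--Nagaoka inequality \cite{HN}, the mean
error is at most twice the mean rejection probability plus
$4\cdot2^{nR}\|\EE T_x\|$. This tends to zero, so $C_p\ge C_0$.
\end{proof}

\subsection{The classical capacity of a switched channel}

We now allow entangled codewords. Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that the switching is transparent, and that all branches other
than $\Phi=\Phi_b$ and $\Psi=\Phi_c$ are depolarizing. Assume one of
the following.
\begin{itemize}
\item[(i)] $\Phi$ is entanglement-breaking or Hadamard, and $\Psi$ is
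admissible.
\item[(ii)] $\Phi$ and $\Psi$ are admissible, and any two words of
equal length and positive probability carry the letter $b$ on identical
or on disjoint sets of positions.
\item[(iii)] $\cH=\CC^2$, $\Phi$ is a dephasing channel, and $\Psi$ is
arbitrary.
\end{itemize}
Then
\[
C=C_p=\sup_{\cE}\ \min_{\pi\in\Pi}\ \sum_a\pi_a\,\chi(\cE,\Phi_a).
\]
\end{theorem}

The proof rests on two lemmas. The first removes one branch from a
tensor product. Its first term is the \emph{largest} mean output
entropy over decompositions of the input, which leaves us free to
choose the decomposition later.

\begin{lemma}\label{lem:step}
Let $\Phi$ be admissible, let $\Theta$ be any channel with input
$\cH'$, and let $\psi$ be a pure state on $\cH\otimes\cH'$ with
marginal $\rho$ on $\cH$. There is a rank-one POVM on $\cH$, with
outcome probabilities $p_x$ and conditional pure states $\psi_x$ on
$\cH'$, such that
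\be\label{step}
S\big((\Phi\otimes\Theta)(\psi)\big)\ge
\Sup_\Phi(\rho)+\sum_xp_xS(\Theta(\psi_x)).
\ee
If $\Phi$ is entanglement-breaking or Hadamard, the POVM can be taken
to be the one that defines $\Phi$ or $\Phi^c$, whatever $\psi$ and
$\Theta$ are.
\end{lemma}

\begin{proof}
If $\Phi$ is entanglement-breaking, the output is
$\sum_xp_x\sigma_x\otimes\Theta(\psi_x)$. As in \cite{Shor02},
concavity of the conditional entropy bounds its entropy below by
$S(\Phi(\rho))+\sum_xp_xS(\Theta(\psi_x))$. This gives (\ref{step}). If
$\Phi$ is Hadamard, we apply the same bound to
$\Phi^c\otimes\Theta^c$, as in \cite{KMNR}. Complementary channels have
equal output entropies on pure inputs, so each term of (\ref{step}) is
unchanged.

In the remaining cases $\cH=\CC^2$. If $\rho$ is pure, then $\psi$ is a
product and (\ref{step}) is an equality. Let $\rho$ be mixed. We show
below that $\Sup_\Phi(\rho)$ is attained by a decomposition with two
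members. That decomposition is produced by measuring an orthonormal
basis of the two-dimensional support of the marginal $\rho'$ on $\cH'$.
Restrict $\Theta$ to this support, and apply (\ref{zw}) in this basis
to $\tau=(\Phi\otimes\id)(\psi)$. We obtain
\be
S\big((\Phi\otimes\Theta)(\psi)\big)\ge
\Slo_\Theta(\rho')+\Sup_\Phi(\rho).
\ee
A decomposition attaining $\Slo_\Theta(\rho')$ is produced by a
rank-one POVM on $\cH$, and (\ref{step}) follows. It remains to find
the two-member decompositions.

\emph{Unital qubit channels.} Let $\Phi$ act on Bloch vectors by the
matrix $T$. Let $t$ be its smallest singular value, with right singular
vector $e$. The function
\be
q(r)=t^2+r\cdot(T^{\sf T}T-t^2I)\,r
\ee
is convex, is constant in the direction $e$, and equals $|Tr|^2$ on the
unit sphere. So $h(q(r))$ is concave on the Bloch ball and equals the
output entropy on pure states. It is therefore an upper bound for
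$\Sup_\Phi$. The endpoints of the chord through $r$ parallel to $e$
attain it.

\emph{Amplitude damping.} The pure input
$z=\sqrt{1-p}\,|0\rangle+e^{i\varphi}\sqrt p\,|1\rangle$ has output
entropy $\alpha(p)=h(1-\kappa p^2)$, where $\kappa=4\gamma(1-\gamma)$.
If $\kappa=0$, every decomposition is optimal, so let $\kappa>0$. With
$w=\sqrt{1-\kappa p^2}$ we have
$\alpha'(p)\ln2=\kappa p\,{\rm artanh}(w)/w$, which is bounded, and
\begin{align}
\frac{\ln2}{\kappa}\,\alpha''(p)
&=\frac{{\rm artanh}\,w-w}{w^3}
=\int_0^1\frac{u^2\,du}{1-w^2u^2}\nonumber\\
&=\int_{-\infty}^{\infty}
\frac{e^{3v}\,dv}{(1+\kappa p^2e^{2v})(1+e^{2v})^{3/2}} .
\end{align}
Here we substituted $u^2=e^{2v}/(1+e^{2v})$. The last integrand is
jointly log-concave in $(v,\ln p)$. Marginals of log-concave functions
are log-concave \cite{Prekopa}, so $\alpha''$ is positive and
log-concave in $\ln p$. Hence $\alpha''(p)\,[p(1-p)]^{3/2}$ is strictly
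log-concave in $\ln p$, and takes each value at most twice on $(0,1)$.

Let $\ell$ be an affine majorant of the concave function $\Sup_\Phi$
that touches it at the interior point $\rho$. Every member $z$ of an
optimal decomposition satisfies $\ell(z)=\alpha(p)$. For some
$\beta\ge0$,
\[
\ell(z)=\ell_0+\ell_1p-\beta\sqrt{p(1-p)}\cos(\varphi-\varphi_0).
\]
Such a $z$ therefore corresponds to a zero of
\[
F(p)=\ell_0+\ell_1p-\beta\sqrt{p(1-p)}-\alpha(p)\ge0 .
\]
If $\beta=0$, then $F$ is strictly concave and can vanish only at $0$
and $1$. So only $|0\rangle$ and $|1\rangle$ occur.

If $\beta>0$, then $F'(0^+)=-\infty$ and $F'(1^-)=+\infty$. All zeros
are then interior, and each determines one state, with
$\varphi=\varphi_0$. Interior zeros of $F\ge0$ are also zeros of $F'$,
so three of them would give $F''$ at least four zeros. But
$F''=\frac\beta4[p(1-p)]^{-3/2}-\alpha''$ has at most two. So again
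only two states occur.
\end{proof}

The second lemma is the additivity statement. For a probability vector
$\pi$ on $\cA$, let
\be
E_\pi(\rho)=\min\sum_lt_l\sum_a\pi_aS(\Phi_a(z_l)),
\ee
where the minimum is over pure-state decompositions of $\rho$. The same
decomposition is used for all branches. The function $E_\pi$ is convex,
and
\be\label{Eg}
\sum_a\pi_aS(\Phi_a(\rho))-E_\pi(\rho)\le g(\pi).
\ee

\begin{lemma}\label{lem:sum}
Let the branches be as in Theorem~\ref{thm:main}, and let $\nu$ be any
probability distribution on $\cA^n$. In case (ii), suppose that the
words in its support satisfy the condition stated there. Then every
state $\rho$ on $\cH^{\otimes n}$, with marginals $\rho_j$, satisfies
\be\label{sum}
\sum_s\nu(s)\,S(\Phi_s(\rho))\ge\sum_{j=1}^nE_{\nu_j}(\rho_j).
\ee
\end{lemma}

\begin{proof}
By concavity of $S$ and convexity of $E_\pi$, we may assume that $\rho$
is pure.

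\emph{Cases (i) and (ii).} Fix a word $s$ in the support of $\nu$.
Apply Lemma~\ref{lem:step} to the positions carrying $b$, from left to
right, and then to the positions carrying $c$, from right to left. At
each step, $\Theta$ is the product of the branches at the other
untreated positions, and $\psi$ is the pure state left by the earlier
measurements. This defines a possibly adaptive sequence of
measurements, which we call the protocol of $s$. In case (i) we always
use the fixed POVM of $\Phi$ for the letter $b$. At the end only
depolarizing positions remain, and we apply (\ref{king}). The result is
\be\label{word}
S(\Phi_s(\rho))\ge\sum_ju_j(s),
\ee
where
\[
u_j(s)=
\begin{cases}
\EE\,\Sup_{\Phi_{s_j}}(\rho^s_j),& s_j\in\{b,c\},\\
S_{min}(\Phi_{s_j}),&\text{otherwise}.
\end{cases}
\]
Here $\rho^s_j$ is the state of position $j$, conditioned on the
outcomes obtained before the protocol of $s$ reaches $j$.

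Now fix $j$, and words $s,s'$ in the support with $s_j=b$ and $s'_j=c$.
Before reaching $j$, their protocols measure the sets
\begin{align*}
J&=\{i<j:\ s_i=b\},\\
J'&=\{i:\ s'_i=b\}\cup\{i>j:\ s'_i=c\}.
\end{align*}
Neither set contains $j$, and every $i\in J\cap J'$ has $s_i=s'_i=b$.
In case (ii) there is no such $i$: the sets of positions of $b$ in $s$
and $s'$ differ at $j$, so they are disjoint. In case (i), both
protocols measure such an $i$ with the same fixed POVM.

In either case both protocols can be carried out, up to position $j$,
on a single copy of $\rho$. We run the protocol of $s'$ on $J'$, and
then that of $s$ on $J\setminus J'$, reusing the outcomes on
$J\cap J'$. Measurements on distinct positions commute. So averaging
over the outcomes outside $J$ gives the ensemble of the $\rho^s_j$, and
averaging over those outside $J'$ gives the ensemble of the
$\rho^{s'}_j$.

Decompose each jointly conditioned state of position $j$ into pure
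states. This gives one decomposition $\rho_j=\sum_lt_lz_l$ that refines
both ensembles. By the definition of $\Sup$,
\begin{align*}
u_j(s)&\ge\sum_lt_lS(\Phi(z_l)),\\
u_j(s')&\ge\sum_lt_lS(\Psi(z_l)).
\end{align*}
A depolarizing branch has output entropy $S_{min}$ on every $z_l$.
Therefore
\begin{multline}\label{pair}
\nu_j(b)\,u_j(s)+\nu_j(c)\,u_j(s')\\
+\sum_{a\ne b,c}\nu_j(a)S_{min}(\Phi_a)\ge E_{\nu_j}(\rho_j).
\end{multline}
If $\nu_j(b)$ or $\nu_j(c)$ is zero, we omit the corresponding word.
Average (\ref{pair}) over $s$ and $s'$ drawn independently from $\nu$,
conditioned on $s_j=b$ and $s'_j=c$ respectively. This gives
$\sum_s\nu(s)u_j(s)\ge E_{\nu_j}(\rho_j)$. Summing over $j$ and using
(\ref{word}) proves (\ref{sum}).

\emph{Case (iii).} For every word, measure all positions from left to
right in the dephasing basis of $\Phi$. Use Lemma~\ref{lem:step} at
positions carrying $b$, and (\ref{zw}) at all others. The conditional
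state $\tilde\rho_j$ of position $j$ now does not depend on the word.
After averaging over $\nu$, position $j$ contributes the expectation of
\[
\nu_j(b)\Sup_\Phi(\tilde\rho_j)+\nu_j(c)\Slo_\Psi(\tilde\rho_j)
+\sum_{a\ne b,c}\nu_j(a)S_{min}(\Phi_a).
\]
A decomposition attaining $\Slo_\Psi(\tilde\rho_j)$ shows that this is
at least $E_{\nu_j}(\tilde\rho_j)$. Convexity of $E_{\nu_j}$ gives
(\ref{sum}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\nu$ be stationary and bounded by a multiple of $\mu$. In case
(ii) it inherits the condition on words. Let $\cE^{(n)}=\{p_x,\rho_x\}$
have average state $\bar\rho$. Subadditivity of the entropy gives
\[
\sum_s\nu(s)S(\Phi_s(\bar\rho))\le
\sum_j\sum_a\nu_1(a)S(\Phi_a(\bar\rho_j)).
\]
Lemma~\ref{lem:sum} and convexity of $E_{\nu_1}$ give
\[
\sum_xp_x\sum_s\nu(s)S(\Phi_s(\rho_x))\ge\sum_jE_{\nu_1}(\bar\rho_j).
\]
Subtracting and using (\ref{Eg}), we obtain (\ref{criterion}).
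Proposition~\ref{prop:product} completes the proof.
\end{proof}

For a periodic channel we use one letter for each position in the
period. The positions of $b$ in a word then form a residue class. For a
convex combination they form the empty set or the whole word. Condition
(ii) on words holds in both cases.

\begin{corollary}\label{cor:main}
Let $\Phi_1,\dots,\Phi_M$ be depolarizing, apart from at most two
branches. Suppose that these two are admissible, or that $\cH=\CC^2$
and one is dephasing while the other is arbitrary. Then the periodic
channel with these branches has
\[
C=C_p=\frac1M\sup_\cE\sum_{a=1}^M\chi(\cE,\Phi_a),
\]
and every convex combination of them with positive weights has
\[
C=C_p=\sup_\cE\ \min_a\ \chi(\cE,\Phi_a).
\]
\end{corollary}

When all branches are depolarizing, these are the two theorems of
\cite{DM}.

\section{The classical capacity of a convex combination of general
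channels}\label{sec:convex}

We next ask how much entangled inputs can gain when there are more than
two admissible branches. All convex combinations below have positive
weights.

\begin{theorem}\label{thm:ratio}
A convex combination of $M\ge2$ admissible channels satisfies
\[
C\le\frac M2\,C_p .
\]
For every $M\ge2$ there are $M$ entanglement-breaking channels whose
convex combination has $C_p=1/M$ and $C=1/2$. The periodic channel with
the same branches has $C_p=1/M$ and $C\ge1/2$.
\end{theorem}

The example combines G\"uhne's observation \cite{Schwonnek} with the
uncertainty relation for anticommuting observables of Wehner and Winter
\cite{WW}.

\begin{proof}
A sequence of codes that is reliable for the whole combination is
reliable for any two of its branches. Let $\delta>0$, and read indices
modulo $M$. By Corollary~\ref{cor:main}, for each $a$ there is an
ensemble whose Holevo quantity is at least $C-\delta$ for both $\Phi_a$
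and $\Phi_{a+1}$. The uniform mixture of these $M$ ensembles has Holevo
quantity at least $2(C-\delta)/M$ for every branch.
Proposition~\ref{prop:product} now gives $C_p\ge2C/M$.

For the example, take pairwise anticommuting Hermitian unitaries
$\Gamma_1,\dots,\Gamma_M$. Let $\Phi_a$ measure $\Gamma_a$ and output
the resulting bit. For real $v$, the operator $\sum_av_a\Gamma_a$ has
norm $|v|$. Hence $\sum_a(\tr\rho\Gamma_a)^2\le1$ for every state.
Since $1-h(y)\le y$, every ensemble satisfies
\[
\sum_a\chi(\cE,\Phi_a)\le\sum_xp_x\sum_a(\tr\rho_x\Gamma_a)^2\le1 .
\]
So $C_p\le1/M$ for both channels. For the periodic channel, two
eigenstates of $\Gamma_1$ with opposite eigenvalues attain this bound.

The operators $\Gamma_a\otimes\Gamma_a$ commute. Consider the uniform
ensemble on a joint eigenbasis. Each $\Gamma_a$ is traceless, so the
average output of $\Phi_a\otimes\Phi_a$ is uniform on two bits. Each
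member of the ensemble fixes their parity. The Holevo quantity is thus
at least $1$ for every $a$. Proposition~\ref{prop:product}, applied to
pairs of uses, gives $C\ge1/2$ for the convex combination. Together
with $C\le MC_p/2\le1/2$, this determines both capacities.

For the periodic channel, take blocks of $2M$ uses and pair position
$j$ with position $j+M$. Both positions see the same branch. On blocks
the channel is a convex combination of $M$ memoryless channels. The
product of $M$ pair ensembles has Holevo quantity at least $M$ for each
of them, so $C\ge1/2$.
\end{proof}

For $M=3$ the $\Gamma_a$ can be the Pauli matrices. The branches are
then equivalent to completely dephasing qubit channels, which are at
once entanglement-breaking, Hadamard and unital. So
Corollary~\ref{cor:main} cannot be extended to a third branch from any
of these three classes.

Even for two branches, additivity of each branch is not enough.

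\begin{theorem}\label{thm:two}
There are channels $\Phi_1,\Phi_2$ with four-dimensional output and
$\chi^*(\Phi_a^{\otimes n})=2n$ for all $n$, whose convex combination
has $C_p<C=2$.
\end{theorem}

The construction uses the conjugate pairs of \cite{HW} and the
classically controlled Weyl operators of \cite{Shor04}.

\begin{proof}
There is a unitary $U$ on $\CC^4\otimes\CC^4$ that maps no product
vector to a product vector \cite{Chen}. Put $U_1=I$ and $U_2=U$. Let
$W_0=I,W_1,\dots,W_{15}$ be the Weyl operators on $\CC^4$. The input of
$\Phi_a$ consists of $\CC^4\otimes\CC^4$ and a register, which is
measured to give a label $(w,m)\in\{0,\dots,15\}\times\{0,1\}$. The
channel applies $U_a$ if $m=0$, and the complex conjugate $\bar U_a$ if
$m=1$. It then discards the second factor and applies $W_w$ to the
first. Each branch carries two bits per use without error, and the
output dimension allows no more.

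On two uses, send the maximally entangled state
$\frac14\sum_{i=1}^{16}|ii\rangle$ with the labels $(w,0)$ and $(0,1)$.
This state is fixed by $U_a\otimes\bar U_a$. The output is the
maximally entangled state on $\CC^4\otimes\CC^4$ rotated by
$W_w\otimes I$. These sixteen outputs are orthogonal and do not depend
on $a$. Hence $C=2$.

By compactness, the entanglement entropies of $z$ and $Uz$ have sum at
least some $\epsilon>0$ for all unit vectors $z$. The same holds for
$\bar U$. Concavity gives
$S(\Phi_1(\rho))+S(\Phi_2(\rho))\ge\epsilon$ for every input. Thus
$C_p\le2-\epsilon/2$.
\end{proof}

\section{The classical capacity of a Markovian channel with
depolarizing branches}\label{sec:markov}

Finally, we consider switching that is not transparent. Wouters
\emph{et al.} \cite{Wouters} studied the product-state capacity of a
qubit channel that switches between two depolarizing branches according
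to a hidden Markov chain. Mulherkar \cite{Mulherkar} found an advantage
for maximally entangled inputs on two uses, and reported numerical
evidence that the capacity approaches the product-state capacity as the
number of uses grows. We show that an advantage can persist.

Let $\xi_j\in\{+1,-1\}$ be the stationary Markov chain with
$\EE[\xi_{j+1}|\xi_j]=\xi_j/10$. At use $j$ the channel applies the
qubit depolarizing channel with $\lambda_j=\xi_j/3$, and the word is
not revealed. Both branches are entanglement-breaking, and both
parameters lie in the range allowed in \cite{DM}.

\begin{theorem}\label{thm:markov}
This channel satisfies
\[
C_p\le\frac1{13120\ln2},\qquad C\ge\frac1{10900\ln2}.
\]
In particular, $C>1.2\,C_p$.
\end{theorem}

\begin{proof}
The channel commutes with local unitaries. By concavity, every product
input therefore has output entropy at least that of
$|0\rangle^{\otimes n}$. This output is a classical process $Y_j=\pm1$.
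Given the chain, its letters are independent, with
$\Pr(Y_j=y)=(1+\xi_jy/3)/2$.

Put $m_j=\EE[\xi_j|Y_1,\dots,Y_{j-1}]$. Then $m_1=0$, and Bayes' rule
gives
\be
m_{j+1}=\frac1{10}\,\frac{m_j+Y_j/3}{1+m_jY_j/3}.
\ee
Hence $|m_{j+1}|\le(|m_j|+\frac13)/10$, and so $|m_j|\le1/27$ for all
$j$. The conditional mean of $Y_j$ given the past is $m_j/3$. It
follows that $H(Y_1,\dots,Y_n)\ge n\,h(81^{-2})$. By (\ref{hseries}),
$(1-h(y))\ln2\le y/(2(1-y))$. Now (\ref{fano}) yields
\[
C_p\le1-h(81^{-2})\le\frac1{13120\ln2}.
\]

For the lower bound, send one of the four Bell states on each pair of
uses, and measure each output pair in the Bell basis. A Bell state
$\beta$ satisfies
\[
(\Delta_\lambda\otimes\Delta_{\lambda'})(\beta)
=\lambda\lambda'\beta+(1-\lambda\lambda')\,I/4 .
\]
This gives a classical channel on $\mathbb Z_2^2$ with additive noise
$e_i$ that is independent of the input. The triples
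$(\xi_{2i-1},\xi_{2i},e_i)$ form a stationary Markov chain with
positive transition probabilities, so the noise is ergodic. With
$t=\EE\lambda_1\lambda_2=1/90$, the distribution of $e_1$ is
\[
\tfrac14\,(1+3t,\ 1-t,\ 1-t,\ 1-t).
\]

Choose the codewords uniformly at random. Decode to a codeword whose
difference from the output has empirical distribution close to that of
$e_1$. This standard scheme achieves every rate below $2-H(e_1)$ per
pair. Using $(1+x)\ln(1+x)\ge x+x^2/2-x^3/6$, we find
\begin{align*}
2C\ln2&\ge\tfrac14(1+3t)\ln(1+3t)+\tfrac34(1-t)\ln(1-t)\\
&\ge\tfrac32t^2-t^3 .
\end{align*}
Therefore $C\ln2\ge67/729000>1/10900$.
\end{proof}

\textbf{Remark.} \emph{The gain from hidden switching is limited by its
entropy rate. Suppose that $\mu$ is ergodic with entropy rate $\eta$,
and that one of conditions (i)--(iii) of Theorem~\ref{thm:main} holds.
The Shannon--McMillan theorem allows $|G_n|\le2^{n(\eta+\delta/2)}$ in
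the proof of Proposition~\ref{prop:product}, so
$C_0-\eta\le C_p\le C\le C_0$. Theorem~\ref{thm:markov} uses a negative
depolarizing parameter and says nothing about chains whose parameters
are all non-negative. We have also not decided whether
Corollary~\ref{cor:main} holds for two arbitrary qubit branches. That
would follow if Lemma~\ref{lem:step} held for every qubit channel.}

\end{document}
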